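\documentclass[prd,aps,onecolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand{\df}{\overset{\text{def}}{=}}
\newcommand{\result}[2]{\medskip\noindent\textbf{Result #1.} \emph{#2}\medskip}

\begin{document}
\title{\textbf{Exact Maximum Caliber Inference of the Stochastic Ising Model\\ from a Minimal Number of Constraints}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the maximum caliber principle yields Glauber's hyperbolic tangent
rule exactly, at every nonzero temperature and for every finite Ising model,
and we determine how much information this requires. Specifically, for
trajectories that record which site is updated, we constrain one spin-field
correlation and the even moments of the local field. The Boltzmann
distribution, detailed balance, and the Markov property all follow. On a
lattice with coordination number $z$, we prove that $\lfloor z/2\rfloor+1$
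temperature-independent constraints are necessary and sufficient. With a
smaller number $m$ of constraints, the least possible error in relative
entropy rate is of order $\beta^{4m}$ at small inverse temperature $\beta$,
and we identify the constraints that attain it. If only spin flips are
recorded, the minimal number is $z+1$ in continuous time. In discrete time,
where an approximate high-temperature correspondence was found previously, it
grows at least linearly with the number of spins.
\end{abstract}

\maketitle

\section{Introduction}

The value of an inference principle lies in how much it predicts from how
little. Jaynes's maximum entropy principle (MaxEnt) recovers the canonical
distribution at every temperature from the average of a single observable, the
energy \cite{jaynes57}. That observable does not contain the temperature, which
enters only through the measured average. It is natural to ask which
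observables play the same role for a thermal dynamics, and how many of them
are needed.

\subsection{Jaynes's MaxCal}

The maximum caliber principle (MaxCal) replaces the entropy of states with the
entropy of trajectories \cite{jaynes80, presse13, dixit18}. Its Markov chain
version goes back to Filyukov and Karpov \cite{karpov}. In Ref.
\cite{dixit14}, it was used to infer transition probabilities from known
stationary populations, while in Ref. \cite{dixit15A} the populations were
inferred as well. More recently, Yang and Dill parametrized all stationary
jump processes on a network by a complete set of observables, namely
populations, edge traffics, and cycle fluxes, and expressed the conjugate
multipliers in terms of the rates \cite{yang24, yang26}. Every such process is
therefore a MaxCal solution for some constraints. For $N$ spins that flip one
at a time, however, the complete set has $N2^{N}$ members.

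\subsection{MaxCal and Glauber's dynamics}

Glauber selected his transition rates for the Ising chain on grounds of
simplicity \cite{glauber63}. In Ref. \cite{dixit15B}, it was found that MaxCal
with known populations and a known mean jump rate gives a square-root rule,
which differs from Glauber's. Cafaro and Ali \cite{cafaro16} then constrained
a product of neighboring spins in discrete time. Specifically, they obtained a
formal agreement with Glauber's rule for the chain, valid at very high
temperature and for narrowly distributed energy changes. They left open the
choice of constraints that would give the exact rule. In the Monte Carlo
literature, Choi and Wolfer \cite{choi23} characterized Barker's rule, which
is Glauber's rule for Ising spins, as a projection onto the generators that
are reversible for a prescribed distribution. That projection uses the
$\chi^{2}$ divergence in place of the path entropy.

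In this article, we solve the problem left open in Ref. \cite{cafaro16}, for
arbitrary couplings and without prescribing the stationary distribution. For
regular lattices, we also prove that no shorter list of constraints can
succeed, even if nonlocal observables are allowed, and we find the best
high-temperature accuracy of every shorter list. To our knowledge, these
counts and error laws are new. They depend on whether unsuccessful updates are
part of the trajectory. We borrow this distinction from Zeng \emph{et al.}
\cite{zeng13}, who assumed Glauber's rule and used it to infer the couplings.

In Sec. II, we define the model and the relevant observables. In Sec. III, we
formulate the variational problem. Section IV contains the exact derivation,
the minimal number of constraints, the optimal approximations, and the
comparison with trajectories that record only flips. We conclude in Sec. V.

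\section{The Stochastic Ising Model}

Let $\sigma\in\{\pm1\}^{N}$. For real symmetric couplings with $J_{ii}=0$ and
real external fields $b_{i}$, the energy and the local fields are
\begin{equation}
E(\sigma)\df-\frac{1}{2}\sum_{i,j}J_{ij}\sigma_{i}\sigma_{j}-\sum_{i}b_{i}\sigma_{i},
\qquad h_{i}(\sigma)\df\sum_{j}J_{ij}\sigma_{j}+b_{i}.
\end{equation}
We write $\sigma^{i,s}$ for $\sigma$ with spin $i$ set to $s=\pm1$, and
$\sigma^{i}$ for $\sigma$ with spin $i$ flipped. Then
\begin{equation}
E(\sigma^{i,s})-E(\sigma)=-(s-\sigma_{i})h_{i}. \label{dE}
\end{equation}
In one step of Glauber's dynamics, a site $i$ is selected and is given the
value $s$ with probability
\begin{equation}
g_{\beta}(i,s|\sigma)\df\frac{e^{\beta sh_{i}}}{2N\cosh\beta h_{i}}
=\frac{1}{2N}\left[1+s\tanh\beta h_{i}\right]. \label{glauber}
\end{equation}
For every finite $\beta$, this chain is irreducible and satisfies detailed
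balance with respect to $\pi_{\beta}\propto e^{-\beta E}$. If steps occur at
total rate $N\Gamma$ in continuous time, spin $i$ flips at the rate
\cite{glauber63}
\begin{equation}
w_{i}^{\text{G}}(\sigma)=\frac{\Gamma}{2}\left[1-\sigma_{i}\tanh\beta h_{i}\right]
=\frac{\Gamma}{2}\frac{e^{-\beta\sigma_{i}h_{i}}}{\cosh\beta h_{i}}. \label{rate}
\end{equation}

Let $\ell+1$ be the number of distinct values taken by $h_{i}^{2}(\sigma)$ as
$i$ and $\sigma$ vary, and define
\begin{equation}
X\df\frac{1}{N}\sum_{i}\sigma_{i}h_{i},\qquad
M_{k}\df\frac{1}{N}\sum_{i}h_{i}^{2k},\qquad
Y_{k}\df\frac{1}{N}\sum_{i}\sigma_{i}h_{i}^{2k+1}.
\end{equation}
By a \emph{regular model} we mean one with $b_{i}=0$ and unit couplings on the
edges of a connected graph that is not complete and in which each site has
$z\geq2$ neighbors. Rings and periodic square, triangular, and cubic lattices
are examples. In a regular model, $h_{i}\in\{-z,-z+2,\ldots,z\}$,
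$\ell=\lfloor z/2\rfloor$, and $X=Y_{0}=-2E/N$.

We need two elementary facts. First, the products
$\sigma_{A}\df\prod_{j\in A}\sigma_{j}$ form a basis of the functions of
$\sigma$. In a regular model, for $n\leq z$, the power $h_{i}^{n}$ equals $n!$
times the $n$th elementary symmetric polynomial in the neighbors of $i$, plus
a combination of those of degrees $n-2,n-4,\ldots$ whose coefficients do not
depend on $i$. Hence, for $1\leq k\leq\ell$,
\begin{equation}
M_{k}=\frac{(2k)!}{N}\sum_{|A|=2k}n_{A}\sigma_{A}
+\text{a linear combination of }1,M_{1},\ldots,M_{k-1}, \label{walsh}
\end{equation}
where $n_{A}$ counts the sites adjacent to every member of $A$. Thus $M_{k}$
has degree exactly $2k$. In the same way, $Y_{k}$ has degree exactly $2k+2$
when $2k+1\leq z$. A connected graph that is not complete has two nonadjacent
sites with a common neighbor, and their product occurs in $M_{1}$ but not in
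$X$. Therefore, each of the two lists
\begin{equation}
\{1,X,M_{1},\ldots,M_{\ell}\},\qquad\{1,Y_{0},\ldots,Y_{\lceil z/2\rceil-1}\}
\label{indep}
\end{equation}
is linearly independent. Second, the product formula for the hyperbolic cosine
gives, with $y_{n}\df\pi(n-1/2)$,
\begin{equation}
\ln\cosh x=\sum_{n\geq1}\ln\left(1+\frac{x^{2}}{y_{n}^{2}}\right)
=\sum_{k\geq1}a_{k}x^{2k},\qquad
a_{k}=\frac{(-1)^{k-1}}{k}\sum_{n\geq1}y_{n}^{-2k}\neq0. \label{lncosh}
\end{equation}
The power series converges for $|x|<\pi/2$, and $a_{1}=1/2$, $a_{2}=-1/12$. By
differentiation, all odd Taylor coefficients of $\tanh x$ are nonzero as well.

\section{The MaxCal Formalism}

A trajectory consists of configurations joined by steps $(i,s)$, each of which
takes $\sigma$ to $\sigma^{i,s}$. For a stationary ensemble of trajectories,
let $q(\sigma,i,s)=p(\sigma)\omega(i,s|\sigma)$ be the joint probability of a
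configuration and the next step. Normalization and stationarity read
\begin{equation}
\sum_{\sigma,i,s}q(\sigma,i,s)=1,\qquad
\sum_{i,s}q(\tau,i,s)=p(\tau)=\sum_{(\sigma,i,s):\,\sigma^{i,s}=\tau}q(\sigma,i,s)
\quad\forall\tau. \label{stat}
\end{equation}
We denote by $\mathcal{Q}$ the polytope of nonnegative solutions, and by
$\langle\cdot\rangle_{q}$ the average over $q$. The smaller polytope
$\mathcal{Q}_{u}$ describes \emph{uniform site selection}, that is,
$\sum_{s}q(\sigma,i,s)=p(\sigma)/N$. Glauber's process
$q_{\beta}\df\pi_{\beta}g_{\beta}$ is a strictly positive point of
$\mathcal{Q}_{u}$.

The path entropy per step is the conditional entropy of a step given the whole
past. It is at most the caliber
\begin{equation}
\mathcal{C}(q)\df-\sum_{\sigma,i,s}q(\sigma,i,s)\ln\omega(i,s|\sigma),
\label{caliber}
\end{equation}
with equality only if the step depends on the past through the present
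configuration alone \cite{cover}. Since all our constraints are averages over
$q$, a maximizing ensemble is automatically Markovian, and it suffices to
maximize the concave function $\mathcal{C}$.

Let $v(\sigma,i,s)$ be a variation of a strictly positive $q$, and put
$\delta p(\sigma)\df\sum_{i,s}v(\sigma,i,s)$. From
$\mathcal{C}=-\sum q\ln q+\sum p\ln p$, we find
\begin{equation}
\frac{d}{d\eta}\mathcal{C}(q+\eta v)\Big|_{\eta=0}=-\sum v\ln\omega,\qquad
\frac{d^{2}}{d\eta^{2}}\mathcal{C}(q+\eta v)\Big|_{\eta=0}
=-\sum q\left(\frac{v}{q}-\frac{\delta p}{p}\right)^{2}. \label{var}
\end{equation}
At a strictly positive maximizer, the first derivative vanishes for every $v$
that preserves the constraints. This condition underlies the known description
of MaxCal solutions as exponential families of Markov chains
\cite{csiszar87, hayashi16}.

We call a list of real functions $f_{1},\ldots,f_{m}$ of $(\sigma,i,s)$
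\emph{exact at} $\beta$ if $q_{\beta}$ maximizes $\mathcal{C}$ subject to
\begin{equation}
\langle f_{a}\rangle_{q}=\langle f_{a}\rangle_{q_{\beta}},\qquad a=1,\ldots,m.
\label{general}
\end{equation}
The functions may be nonlocal, but they must not depend on $\beta$. Without
this requirement, one could constrain $\ln g_{\beta}$ itself, and the
derivation would be circular.

\section{Path Entropy Maximization and Local Field Moments}

\subsection{The explicit computation}

We begin with arbitrary couplings and fields. The first constraint fixes the
correlation between the updated spin and its local field. The others fix the
even moments of that field:
\begin{equation}
\langle sh_{i}\rangle_{q}=\langle sh_{i}\rangle_{q_{\beta}},\qquad
\langle h_{i}^{2k}\rangle_{q}=\langle h_{i}^{2k}\rangle_{q_{\beta}},
\quad k=1,\ldots,\ell. \label{constraints}
\end{equation}
Here $i$ is the selected site and is averaged over. Consider the relative
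entropy rate
\begin{equation}
D_{\beta}(q)\df\sum_{\sigma}p(\sigma)\sum_{i,s}\omega(i,s|\sigma)
\ln\frac{\omega(i,s|\sigma)}{g_{\beta}(i,s|\sigma)}\geq0.
\end{equation}
Inserting Eq. (\ref{glauber}), we obtain for every $q\in\mathcal{Q}$
\begin{equation}
\mathcal{C}(q)=\ln(2N)-\beta\langle sh_{i}\rangle_{q}
+\langle\ln\cosh\beta h_{i}\rangle_{q}-D_{\beta}(q). \label{identity}
\end{equation}
Since $h_{i}^{2}$ takes only $\ell+1$ values, Lagrange interpolation provides
numbers $\lambda_{k}(\beta)$ such that
\begin{equation}
\ln\cosh\beta h_{i}=\sum_{k=0}^{\ell}\lambda_{k}(\beta)h_{i}^{2k}
\label{interp}
\end{equation}
holds exactly for all $i$ and $\sigma$. The constraints (\ref{constraints})
therefore fix every term in Eq. (\ref{identity}) except the last, and
\begin{equation}
\mathcal{C}(q)=\mathcal{C}(q_{\beta})-D_{\beta}(q). \label{deficit}
\end{equation}
The maximum is reached if and only if $\omega=g_{\beta}$ wherever $p>0$. By
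Eq. (\ref{stat}), $p$ is then stationary for Glauber's chain, and
irreducibility gives $p=\pi_{\beta}$. We have proved the following.

\result{1}{For every finite Ising model and every finite $\beta$, the caliber
has a unique maximizer in $\mathcal{Q}$ under the $\ell+1$ constraints
(\ref{constraints}). It is Glauber's process, with $\omega=g_{\beta}$ and
$p=\pi_{\beta}$.}

Detailed balance and uniform site selection are part of the conclusion. For
the ring, $h_{i}^{2}=2+2\sigma_{i-1}\sigma_{i+1}$ and
$\ln\cosh\beta h_{i}=\frac{1}{4}h_{i}^{2}\ln\cosh2\beta$. The two constraints
are
\begin{equation}
\langle s(\sigma_{i-1}+\sigma_{i+1})\rangle_{q}=2\,\frac{t+t^{N-1}}{1+t^{N}},\qquad
\langle\sigma_{i-1}\sigma_{i+1}\rangle_{q}=\frac{t^{2}+t^{N-2}}{1+t^{N}},\qquad
t\df\tanh\beta. \label{ring}
\end{equation}
They give the flip probability
$\frac{1}{2N}[1-\frac{1}{2}\gamma\sigma_{i}(\sigma_{i-1}+\sigma_{i+1})]$ with
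$\gamma=\tanh2\beta$, which is Glauber's original expression.

\subsection{Statistical mechanical remarks}

First, the constraints become static when site selection is known to be
uniform. Stationarity makes the average of Eq. (\ref{dE}) vanish, so that
$\langle sh_{i}\rangle_{q}=\langle\sigma_{i}h_{i}\rangle_{q}$. Consequently,
\begin{equation}
\langle sh_{i}\rangle_{q}=\langle X\rangle_{p},\qquad
\langle h_{i}^{2k}\rangle_{q}=\langle M_{k}\rangle_{p}
\qquad\text{for }q\in\mathcal{Q}_{u}. \label{static}
\end{equation}
All the data in Eq. (\ref{constraints}) can thus be read from equilibrium
snapshots. On the square lattice, they are the energy, the summed pair
correlations among the four neighbors of a site, and the mean product of those
four spins.

Second, static data lead to a hyperbolic tangent rule whichever observables
are chosen. Let $q\in\mathcal{Q}_{u}$, let $p_{i}$ be the distribution of the
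new configuration given that site $i$ is selected, and let $p_{\setminus i}$
be the marginal of $p$ on the other sites. Then $p_{i}$ also has marginal
$p_{\setminus i}$, and stationarity says that $p=N^{-1}\sum_{i}p_{i}$. With
$S$ the Shannon entropy,
\begin{equation}
\mathcal{C}(q)-\ln N\leq\frac{1}{N}\sum_{i}\left[S(p_{i})-S(p_{\setminus i})\right]
\leq S(p)-\frac{1}{N}\sum_{i}S(p_{\setminus i})\df S^{-}(p). \label{erasure}
\end{equation}
The first inequality drops the conditioning on the old spin $\sigma_{i}$. It
is an equality precisely when $s$ is independent of $\sigma_{i}$ given the
selected site and the other spins. The second follows from strict concavity of
$S$, and is an equality precisely when all $p_{i}$ equal $p$. Both conditions
hold if and only if, wherever $p(\sigma)>0$,
\begin{equation}
\omega(i,s|\sigma)=\frac{1}{N}\frac{p(\sigma^{i,s})}{p(\sigma)+p(\sigma^{i})}
=\frac{1}{2N}\left[1+s\tanh\left(\frac{1}{2}\ln
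\frac{p(\sigma^{i,+})}{p(\sigma^{i,-})}\right)\right], \label{heatbath}
\end{equation}
with $\tanh(\pm\infty)=\pm1$. This rule leaves $p$ stationary, so the bound is
attained for every $p$.

\result{2}{Under any constraints that involve only $p$, every maximizer of the
caliber in $\mathcal{Q}_{u}$ has the form (\ref{heatbath}), and its stationary
distribution maximizes $S^{-}$ under those constraints. In particular, the
single requirement $p=\pi_{\beta}$ gives Glauber's rule.}

The quantity $S^{-}$ is the erasure entropy per site of Verd\'{u} and Weissman
\cite{verdu08}. Result 2 is a dynamical counterpart of the known single-site
variational principles for Gibbs states \cite{follmer77, perez82}. These are
reviewed by van Enter and Verbitskiy \cite{enter10}, who also express $S^{-}$
for planar Ising models through correlations among the neighbors of a site.
The linear part of Eq. (\ref{identity}) is, on $\mathcal{Q}_{u}$, Besag's
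negative log-pseudolikelihood per site \cite{besag75}, up to a constant.

Third, Result 1 is stable under errors in the data. Suppose that the averages
are taken from $(1-\eta)q_{\beta}+\eta q^{\prime}$, with $0\leq\eta\leq1$ and
arbitrary $q^{\prime}\in\mathcal{Q}_{u}$. By Eqs. (\ref{identity}) and
(\ref{interp}), a maximizer $q^{\ast}$ minimizes the convex function
$D_{\beta}$ over a set that contains this mixture. Since the step
probabilities of $q^{\prime}$ are at most $1/N$,
\begin{equation}
D_{\beta}(q^{\ast})\leq\eta D_{\beta}(q^{\prime})
\leq\eta\ln\left(1+e^{2|\beta|\max_{i,\sigma}|h_{i}|}\right).
\end{equation}

\subsection{The minimal number of constraints}

From now on, the model is regular. Let $T$ be the linear space spanned by
differences of points of $\mathcal{Q}_{u}$, and write
$\delta p\cdot f\df\sum_{\sigma}\delta p(\sigma)f(\sigma)$. Every $\delta p$
with zero sum arises from some $v\in T$, because the process that never
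changes a spin leaves every $p$ stationary. By the independence of the first
list in Eq. (\ref{indep}), the functionals
\begin{equation}
\delta p\cdot X,\quad\delta p\cdot M_{1},\quad\ldots,\quad\delta p\cdot M_{\ell}
\label{functionals}
\end{equation}
are linearly independent on $T$. From Eqs. (\ref{glauber}), (\ref{var}), and
(\ref{static}), the derivative of the caliber at $q_{\beta}$ along $v\in T$ is
\begin{equation}
G_{v}(\beta)=-\beta\,\delta p\cdot X
+\frac{1}{N}\sum_{\sigma,i}\delta p(\sigma)\ln\cosh\beta h_{i}
=-\beta\,\delta p\cdot X+\sum_{k\geq1}a_{k}\beta^{2k}\,\delta p\cdot M_{k},
\label{G}
\end{equation}
where the series is valid for small $\beta$.

Take any list $f_{1},\ldots,f_{m}$ with $m\leq\ell$, and let $L\subset T$ be
the space of variations that preserve all $m$ averages. Its codimension is at
most $m$, so one of the $\ell+1$ functionals (\ref{functionals}) is nonzero on
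some $v\in L$. Since no $a_{k}$ vanishes, $G_{v}$ is not identically zero. On
the other hand, exactness at $\beta$ requires $G_{v}(\beta)=0$. This holds
whether we maximize over $\mathcal{Q}_{u}$ or over $\mathcal{Q}$.

The zeros of $G_{v}$ can be counted. Its derivative is a linear combination of
$1$ and the functions $\tanh\beta h=(y^{h}-1)/(y^{h}+1)$, where $y=e^{2\beta}$
and $h$ runs over the positive integers $z,z-2,\ldots$. It is therefore a
rational function of $y$ whose numerator has degree at most
$\sum h=\lfloor(z+1)^{2}/4\rfloor$. This derivative is not identically zero,
because $G_{v}(0)=0$. By Rolle's theorem, $G_{v}$ has at most
$\lfloor(z+1)^{2}/4\rfloor$ real zeros besides $\beta=0$. Together with Result
1, this gives the following.

\result{3}{For a regular model, the smallest list that is exact on an interval
of temperatures has $\lfloor z/2\rfloor+1$ members. Any shorter list is exact
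for at most $\lfloor(z+1)^{2}/4\rfloor$ nonzero values of $\beta$.}

The minimal number is thus two for the ring and the honeycomb lattice, three
for the square lattice, and four for the triangular and simple cubic lattices.

\subsection{The optimal high-temperature approximations}

We next measure the error made with $1\leq m\leq\ell$ constraints. Let
$q^{\ast}=p^{\ast}\omega^{\ast}$ maximize $\mathcal{C}$ in $\mathcal{Q}_{u}$
under Eq. (\ref{general}). This maximizer is strictly positive. Indeed, if a
step from a configuration with $p^{\ast}>0$ had zero probability, mixing in a
small fraction $\eta$ of $q_{\beta}$ would gain caliber of order
$\eta\ln(1/\eta)$ and lose at most $O(\eta)$. Hence all such steps occur, and
stationarity makes the support of $p^{\ast}$ closed under spin flips. Applying
Eq. (\ref{var}) at $q^{\ast}$ with $v=q_{\beta}-q^{\ast}$, we obtain
$\mathcal{C}(q^{\ast})=-\sum q_{\beta}\ln\omega^{\ast}$. Therefore,
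\begin{equation}
\Lambda(\beta)\df\mathcal{C}(q^{\ast})-\mathcal{C}(q_{\beta})
=\sum q_{\beta}\ln\frac{g_{\beta}}{\omega^{\ast}}
\end{equation}
is the relative entropy rate of Glauber's process with respect to the inferred
one.

Write the second derivative in Eq. (\ref{var}), taken at $q_{0}$, as $-B(v)$.
The form $B$ is positive definite on $T$. In fact, $B(v)=0$ means that
$v=\delta p\,g_{0}$. Stationarity then makes $\delta p$ an invariant vector of
an irreducible chain, and it has zero sum, so it vanishes. Let
$\beta^{\nu}G^{(\nu)}(v)$ be the first term of the series (\ref{G}) that is
not identically zero on $L$. For a fixed graph and small $\beta$ and $v\in L$,
\begin{equation}
\mathcal{C}(q_{\beta}+v)-\mathcal{C}(q_{\beta})
=\beta^{\nu}G^{(\nu)}(v)-\frac{1}{2}B(v)
+O\left(|\beta|^{\nu+1}\|v\|+|\beta|\,\|v\|^{2}+\|v\|^{3}\right).
\end{equation}
This is negative on a sphere whose radius is a large constant times
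$|\beta|^{\nu}$. By concavity, the maximum lies inside that sphere, and so
\begin{equation}
\Lambda(\beta)=c\,\beta^{2\nu}\left[1+O(\beta)\right],\qquad
c=\max_{v\in L}\left[G^{(\nu)}(v)-\frac{1}{2}B(v)\right]>0. \label{order}
\end{equation}
The first $m+1$ functionals in Eq. (\ref{functionals}) cannot all vanish on
$L$. Hence $\nu\leq2m$. Equality holds precisely when the first $m$ of them
vanish on $L$, which by counting dimensions means that the constraints are
equivalent on $\mathcal{Q}_{u}$ to fixing the averages of
\begin{equation}
X,\ M_{1},\ \ldots,\ M_{m-1}. \label{hierarchy}
\end{equation}

For this list, Result 2 allows us to compute $c$ by applying the same
expansion to $S^{-}$. If $p=2^{-N}(1+\sum_{A\neq\emptyset}x_{A}\sigma_{A})$,
then
\begin{equation}
S^{-}(p)=\ln2-\frac{1}{2N}\sum_{A}|A|\,x_{A}^{2}+O(\|x\|^{3}).
\end{equation}
The derivative of $S^{-}$ at $\pi_{\beta}$ is again given by Eq. (\ref{G}). By
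Eq. (\ref{walsh}), its leading term on variations that preserve the averages
(\ref{hierarchy}) is $(2m)!\,a_{m}\beta^{2m}N^{-1}\sum_{|A|=2m}n_{A}\,\delta x_{A}$.
The resulting quadratic function is largest for
$\delta x_{A}=(2m)!\,a_{m}\beta^{2m}n_{A}/(2m)$ when $|A|=2m$, with all other
$\delta x_{A}$ zero. This variation preserves the constraints if $m\geq2$,
since they have degree below $2m$. It also does so for $m=1$ if the graph has
no triangles, since then $n_{A}=0$ on edges. In these cases,
\begin{equation}
\Lambda(\beta)=\frac{\left[(2m)!\,a_{m}\right]^{2}}{4m}
\Bigg(\frac{1}{N}\sum_{|A|=2m}n_{A}^{2}\Bigg)\beta^{4m}\left[1+O(\beta)\right].
\label{coefficient}
\end{equation}
On a ring with $N\geq5$, the energy alone gives $\Lambda\sim\beta^{4}/4$. On a
periodic square lattice of side at least five, one constraint gives
$\Lambda\sim5\beta^{4}/2$, two give $\Lambda\sim\beta^{8}/2$, and three give
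$\Lambda=0$.

The remainder in Eq. (\ref{coefficient}) may depend on the graph, so we also
derive a bound that is uniform in $N$. Define
\begin{equation}
r(h)\df\ln\cosh\beta h-\sum_{k=1}^{m-1}a_{k}(\beta h)^{2k},\qquad
R\df\frac{1}{N}\sum_{i}r(h_{i}),\qquad\rho\df|a_{m}|(\beta z)^{2m}.
\end{equation}
For $u\geq0$, the remainder of $\ln(1+u)$ after $m-1$ terms is
$(-1)^{m-1}\int_{0}^{u}x^{m-1}(1+x)^{-1}dx$. Applying this to each term of Eq.
(\ref{lncosh}), we get $0\leq(-1)^{m-1}r(h)\leq\rho$ for $|h|\leq z$. One spin
flip thus changes $R$ by at most $z\rho/N$. Let $W$ be the Wasserstein
distance, that is, the least expected number of disagreeing spins over all
couplings of two distributions. For $q\in\mathcal{Q}_{u}$ with the correct
averages (\ref{hierarchy}), Eq. (\ref{identity}) gives
\begin{equation}
\mathcal{C}(q)-\mathcal{C}(q_{\beta})
=\langle R\rangle_{p}-\langle R\rangle_{\pi_{\beta}}-D_{\beta}(q)
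\leq\frac{z\rho}{N}W(p,\pi_{\beta})-D_{\beta}(q). \label{gap}
\end{equation}

We bound $W$ by comparing the two chains, in the spirit of Refs.
\cite{reinert19, bresler19}. Assume that $\alpha\df z\tanh|\beta|<1$. Take two
configurations that differ at one site, and update the same site in both by
Glauber's rule. Selecting the discrepant site removes the disagreement.
Selecting one of its neighbors creates a new one with probability at most
$\max_{h}\frac{1}{2}|\tanh\beta(h+2)-\tanh\beta h|\leq\tanh|\beta|$. The
expected distance after the step is at most $1-(1-\alpha)/N$. The path
coupling theorem \cite{bubley97, levin17} states that such a bound for all
adjacent pairs implies contraction of $W$ by the same factor. Next, apply one
step of $\omega$ and one of $g_{\beta}$ to the same configuration drawn from
$p$, at the same site. By the inequalities of Pinsker and Jensen, the outcomes
can be coupled to differ with probability at most $\sqrt{D_{\beta}(q)/2}$.
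Since $p$ and $\pi_{\beta}$ are stationary for $\omega$ and $g_{\beta}$,
respectively, the triangle inequality yields
\begin{equation}
W(p,\pi_{\beta})\leq\sqrt{D_{\beta}(q)/2}
+\left(1-\frac{1-\alpha}{N}\right)W(p,\pi_{\beta}).
\end{equation}
The right side of Eq. (\ref{gap}) is then at most
$\kappa\sqrt{D_{\beta}/2}-D_{\beta}\leq\kappa^{2}/8$, with
$\kappa=z\rho/(1-\alpha)$. We arrive at
\begin{equation}
\Lambda(\beta)\leq\frac{z^{2}a_{m}^{2}(\beta z)^{4m}}{8\left(1-z\tanh|\beta|\right)^{2}}.
\label{uniform}
\end{equation}

\result{4}{For a regular model with uniform site selection and
$1\leq m\leq\lfloor z/2\rfloor$, no list of $m$ constraints has error
$\Lambda=o(\beta^{4m})$ as $\beta\rightarrow0$. The order $\beta^{4m}$ is
attained by the list (\ref{hierarchy}) and, up to equivalence, by no other.
For this list, Eq. (\ref{uniform}) holds for all $N$ whenever
$z\tanh|\beta|<1$.}

\subsection{The formal comparison}

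We finally turn to trajectories that record only the configurations, as in
Refs. \cite{dixit15B, cafaro16, yang24}.

Consider continuous time first. Let $F_{i}(\sigma)\df p(\sigma)w_{i}(\sigma)$
be the flux of flips, with the stationarity condition
$\sum_{i}[F_{i}(\sigma)-F_{i}(\sigma^{i})]=0$. A constraint is now any linear
functional of $(p,F)$ that is independent of $\beta$ and $\Gamma$. The caliber
per unit time, relative to flips at unit rate, is \cite{yang24}
\begin{equation}
\mathcal{C}_{c}\df\sum_{\sigma,i}p\left[w_{i}-1-w_{i}\ln w_{i}\right].
\end{equation}
Stationarity of the energy gives $\sum_{\sigma,i}F_{i}\sigma_{i}h_{i}=0$.
Using both forms of Eq. (\ref{rate}), we then find
\begin{align}
\mathcal{C}_{c}={}&N\left(\frac{\Gamma}{2}-1\right)
-\frac{\Gamma}{2}\sum_{\sigma,i}p\,\sigma_{i}\tanh\beta h_{i}
+\sum_{\sigma,i}F_{i}\left[\ln\cosh\beta h_{i}-\ln\frac{\Gamma}{2}\right]\nonumber\\
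&-\sum_{\sigma,i}p\left[w_{i}\ln\frac{w_{i}}{w_{i}^{\text{G}}}-w_{i}+w_{i}^{\text{G}}\right].
\label{continuous}
\end{align}
The last sum is nonnegative and vanishes only if $w=w^{\text{G}}$ wherever
$p>0$, in which case $p=\pi_{\beta}$. On the allowed field values,
$\tanh\beta h$ agrees with an odd polynomial having $\lceil z/2\rceil$ terms.
Together with Eq. (\ref{interp}), this shows that the first line of Eq.
(\ref{continuous}) is fixed by the $z+1$ quantities
\begin{equation}
\langle Y_{k}\rangle_{p}\quad(0\leq k<\lceil z/2\rceil),\qquad
\sum_{\sigma,i}F_{i}h_{i}^{2k}\quad(0\leq k\leq\lfloor z/2\rfloor).
\label{ctlist}
\end{equation}
When they take their Glauber values, Glauber's process is the unique
maximizer. For the ring, they amount to the mean energy, the total flip rate,
and the rate of flips that change the energy.

To see that none can be saved, note that we may choose independently any
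$\delta p$ with zero sum and any $\delta F$ with
$\delta F_{i}(\sigma)=\delta F_{i}(\sigma^{i})$. On these variations, the
$z+1$ functionals (\ref{ctlist}) are linearly independent. This follows from
the second list in Eq. (\ref{indep}) and from the fact that
$h_{i}^{2}(\sigma)=h_{i}^{2}(\sigma^{i})$ takes $\lfloor z/2\rfloor+1$ values.
At Glauber's process, the derivative of $\mathcal{C}_{c}$ is the variation of
the first line of Eq. (\ref{continuous}). Suppose that it vanishes on an open
set of pairs $(\beta,\Gamma)$. The coefficients of $\Gamma$, $1$, and
$\ln(\Gamma/2)$ then vanish separately, and by analyticity they do so for all
$\beta$. Expanding them with Eq. (\ref{lncosh}), we see that the variation
preserves all the quantities (\ref{ctlist}). An exact list must therefore cut
out a subspace of codimension at least $z+1$.

If $p=\pi_{\beta}$ is prescribed, the same arguments with $\delta p=0$ show
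that the $\lfloor z/2\rfloor+1$ flux moments are sufficient and minimal. In
this case, the form of the solution can also be read from the general rate
formula of Ref. \cite{dixit15B}.

Consider now discrete time, with the caliber
$-\sum_{\sigma,\tau}p(\sigma)\omega(\tau|\sigma)\ln\omega(\tau|\sigma)$ used by
Cafaro and Ali. For fixed $0<\Gamma\leq1$, Glauber's chain flips spin $i$ with
probability $w_{i}^{\text{G}}/N$ and stays at $\sigma$ with probability
\begin{equation}
u(\sigma)=1-\frac{\Gamma}{2}+\frac{\Gamma}{2N}\sum_{i}\sigma_{i}\tanh\beta h_{i}>0.
\end{equation}
We grant both $p=\pi_{\beta}$ and detailed balance, which can only reduce the
number of constraints needed. At most $z^{2}+1$ sites lie within distance two
of a given site. We can therefore select $n\geq N/(z^{2}+1)$ sites at mutual
distances of at least three. Let $\tau^{(k)}$ have spin $-1$ on the first $k$
of them and $+1$ elsewhere. The neighborhoods of these sites are disjoint, so
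\begin{equation}
\frac{u(\tau^{(k)})}{u(\tau^{(0)})}=1-k\theta(\beta),\qquad
\theta(\beta)\df\frac{\Gamma\left\{(z+2)\tanh(\beta z)-z\tanh[\beta(z-2)]\right\}}
{2N\,u(\tau^{(0)})},
\end{equation}
with $\theta(0)=0$ and $\theta^{\prime}(0)\neq0$.

Let $v_{k}$ be the variation of $p(\sigma)\omega(\tau|\sigma)$ that adds one
unit to each of the two transitions between $\tau^{(k-1)}$ and $\tau^{(k)}$,
and removes one unit from the self-transition of each. It preserves $p$ and
detailed balance. If there are fewer than $n-1$ constraints, some nonzero
combination $\sum_{k=1}^{n}c_{k}v_{k}$ with $\sum_{k}c_{k}=0$ preserves all of
them. The two flip probabilities between $\tau^{(k-1)}$ and $\tau^{(k)}$ do
not depend on $k$. They cancel from the derivative of the caliber, as does
$u(\tau^{(0)})$, and what remains is
\begin{equation}
\sum_{k=1}^{n}(c_{k}+c_{k+1})\ln\left[1-k\theta(\beta)\right],\qquad c_{n+1}\df0.
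\end{equation}
If this vanishes on an interval of $\beta$, it vanishes for all $\beta$ by
analyticity, and hence for all small $\theta$. Its Taylor coefficients give
$\sum_{k}(c_{k}+c_{k+1})k^{j}=0$ for $j=1,\ldots,n$. This Vandermonde system
forces $c_{k}+c_{k+1}=0$ for every $k$, so that all $c_{k}$ vanish. The
contradiction shows that at least $n-1$ constraints are needed.

\result{5}{Let the trajectories of a regular model record only configurations.
In continuous time, the minimal number of constraints that yields Glauber's
rates for all $\beta$ and $\Gamma$ is $z+1$, or $\lfloor z/2\rfloor+1$ if
$\pi_{\beta}$ is prescribed. In discrete time, exactness on any interval of
temperatures requires at least $N/(z^{2}+1)-1$ constraints, even if
$\pi_{\beta}$ and detailed balance are prescribed.}

These findings identify two obstacles to exactness in Ref. \cite{cafaro16}.
First, the squared energy change $\Delta E^{2}=4h_{i}^{2}$ was linearized
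there about a reference value. It is in fact an independent observable, and
for the ring it is the missing constraint. Second, a discrete record of
configurations merges all unsuccessful updates into one self-transition, whose
logarithmic probability is not a sum of local terms. By Result 5, no number of
constraints independent of $N$ can repair this.

\section{Conclusive Remarks}

We have derived the stochastic Ising model from MaxCal without a
high-temperature expansion. The main findings are the following:

\begin{itemize}
\item For every finite Ising model, the constraints (\ref{constraints}) give
Glauber's rule exactly, together with the Boltzmann distribution and detailed
balance. With uniform site selection, they are equal-time averages.

\item For regular models, the minimal number of constraints is
$\lfloor z/2\rfloor+1$ when updated sites are recorded, and $z+1$ when flips
are observed in continuous time. Both numbers are independent of the system
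size. For configurations observed in discrete time, the number grows at least
linearly with $N$.

\item With $m\leq\lfloor z/2\rfloor$ constraints and uniform site selection,
the best high-temperature error is of order $\beta^{4m}$. It is reached only
by the energy together with the first $m-1$ even moments of the local field,
or by an equivalent list.
\end{itemize}

Two limitations should be kept in mind. The exact results require the measured
averages to be consistent with a single temperature, as in Eq. (\ref{ring}).
This condition can be tested on the data. When it fails, Result 2 still gives
a hyperbolic tangent rule, but for a different stationary distribution. In
addition, our lower bounds concern regular models. With disordered couplings
Result 1 remains valid, but $\ell$ can be large, and we have not determined
the minimal number of constraints in that case.

\begin{thebibliography}{99}

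\bibitem{jaynes57}E. T. Jaynes, \emph{Information theory and statistical
mechanics}, Phys. Rev. \textbf{106}, 620 (1957).

\bibitem{jaynes80}E. T. Jaynes, \emph{The minimum entropy production
principle}, Ann. Rev. Phys. Chem. \textbf{31}, 579 (1980).

\bibitem{presse13}S. Press\'{e}, K. Ghosh, J. Lee, and K. A. Dill,
\emph{Principles of maximum entropy and maximum caliber in statistical
physics}, Rev. Mod. Phys. \textbf{85}, 1115 (2013).

\bibitem{dixit18}P. D. Dixit \emph{et al.}, \emph{Perspective: Maximum caliber
is a general variational principle for dynamical systems}, J. Chem. Phys.
\textbf{148}, 010901 (2018).

\bibitem{karpov}A. A. Filyukov and V. Y. Karpov, \emph{Method of the most
probable path of evolution in the theory of stationary irreversible
processes}, J. Engineering Physics \textbf{13}, 416 (1967).

\bibitem{dixit14}P. D. Dixit and K. A. Dill, \emph{Inferring microscopic
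kinetic rates from stationary state distributions}, J. Chem. Theory Comput.
\textbf{10}, 3002 (2014).

\bibitem{dixit15A}P. D. Dixit, \emph{Stationary properties of maximum entropy
random walks}, Phys. Rev. \textbf{E92}, 042149 (2015).

\bibitem{yang24}Y.-J. Yang and K. A. Dill, \emph{A principled basis for
nonequilibrium network flows}, arXiv:2410.17495 (2024).

\bibitem{yang26}Y.-J. Yang and K. A. Dill, \emph{Nonequilibrium theory for
molecular machine design}, arXiv:2605.09105 (2026).

\bibitem{glauber63}R. J. Glauber, \emph{Time-dependent statistics of the Ising
model}, J. Math. Phys. \textbf{4}, 294 (1963).

\bibitem{dixit15B}P. D. Dixit, A. Jain, G. Stock, and K. A. Dill,
\emph{Inferring transition rates on networks with incomplete knowledge},
arXiv:1504.01277 (2015).

\bibitem{cafaro16}C. Cafaro and S. A. Ali, \emph{Maximum caliber inference and
the stochastic Ising model}, arXiv:1612.06356 (2016).

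\bibitem{choi23}M. C. H. Choi and G. Wolfer, \emph{Systematic approaches to
generate reversiblizations of Markov chains}, arXiv:2303.03650 (2023).

\bibitem{zeng13}H.-L. Zeng, M. Alava, E. Aurell, J. Hertz, and Y. Roudi,
\emph{Maximum likelihood reconstruction for Ising models with asynchronous
updates}, Phys. Rev. Lett. \textbf{110}, 210601 (2013).

\bibitem{cover}T. M. Cover and J. A. Thomas, \emph{Elements of Information
Theory}, John Wiley \& Sons (2006).

\bibitem{csiszar87}I. Csisz\'{a}r, T. M. Cover, and B.-S. Choi,
\emph{Conditional limit theorems under Markov conditioning}, IEEE Trans. Inf.
Theory \textbf{33}, 788 (1987).

\bibitem{hayashi16}M. Hayashi and S. Watanabe, \emph{Information geometry
approach to parameter estimation in Markov chains}, Ann. Statist. \textbf{44},
1495 (2016).

\bibitem{verdu08}S. Verd\'{u} and T. Weissman, \emph{The information lost in
erasures}, IEEE Trans. Inf. Theory \textbf{54}, 5030 (2008).

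\bibitem{follmer77}H. F\"{o}llmer and J. L. Snell, \emph{An ``inner''
variational principle for Markov fields on a graph}, Z. Wahrsch. Verw. Gebiete
\textbf{39}, 187 (1977).

\bibitem{perez82}J. Fernando Perez and R. H. Schonmann, \emph{On the global
character of some restricted equilibrium conditions: a remark on
metastability}, J. Stat. Phys. \textbf{28}, 479 (1982).

\bibitem{enter10}A. van Enter and E. Verbitskiy, \emph{Erasure entropies and
Gibbs measures}, arXiv:1001.3122 (2010).

\bibitem{besag75}J. Besag, \emph{Statistical analysis of non-lattice data},
The Statistician \textbf{24}, 179 (1975).

\bibitem{reinert19}G. Reinert and N. Ross, \emph{Approximating stationary
distributions of fast mixing Glauber dynamics, with applications to
exponential random graphs}, Ann. Appl. Probab. \textbf{29}, 3201 (2019).

\bibitem{bresler19}G. Bresler and D. Nagaraj, \emph{Stein's method for
stationary distributions of Markov chains and application to Ising models},
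Ann. Appl. Probab. \textbf{29}, 3230 (2019).

\bibitem{bubley97}R. Bubley and M. Dyer, \emph{Path coupling: a technique for
proving rapid mixing in Markov chains}, Proc. 38th IEEE Symposium on
Foundations of Computer Science, p. 223 (1997).

\bibitem{levin17}D. A. Levin and Y. Peres, \emph{Markov Chains and Mixing
Times}, 2nd ed., Chaps. 14 and 15, American Mathematical Society (2017).

\end{thebibliography}
\end{document}
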